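\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\problembox}[2]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textsc{#1.} #2}}\medskip}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Filter}{Filter}
\DeclareMathOperator{\Run}{Run}

\title{Minimum-Cost Temporal Walks without the Acyclicity Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal walk follows edges that are available at given times, possibly with bounds on the time spent waiting at each node. Brunelli and Viennot showed that single-source minimum-cost temporal walks can be computed in linear time from a space-time representation, provided that no cycle can be traversed in zero time. When such cycles occur, their algorithm takes $O(M\log n)$ time for $M$ temporal edges and $n$ nodes.

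We remove the acyclicity assumption. Linear time remains possible in every temporal graph for arrival time, departure time, duration, travel time, number of edges and waiting time. For all the algebraic cost structures covered by their $O(M\log n)$ bound, we obtain $O(M+M_0\sqrt{\log n}\,(\log\log n)^{1/4+o(1)})$ time, where $M_0\le M$ counts the edges on zero-time cycles. Both results rely on a linear-time reduction to static problems. We also prove that the factor $\sqrt{\log n}$ is necessary for static solvers that discover the graph only through walks of finite cost. Linear time for all cost structures remains open.
\end{abstract}

\section{Introduction}

Temporal graphs model networks whose connections exist only at certain times. A temporal edge $(u,v,\tau,\lambda)$ allows one to leave $u$ at time $\tau$ and to reach $v$ at time $\tau+\lambda$. A temporal walk chains such edges in chronological order, and each node may bound the time spent waiting between two of them. Walks can be ranked by arrival time, duration, number of edges, waiting time, or a combination of these.

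In a timetable, all travel times are positive. The situation is different when a network is recorded as a sequence of snapshots, as contact networks often are. If several edges of one snapshot may be used in a row, travel times are zero, and a single two-way contact already forms a cycle that takes no time. We call this a \emph{zero-cycle}. We ask how much zero-cycles add to the complexity of computing optimal walks.

\smallskip
\textbf{Related work.}
Under waiting-time constraints, finding temporal paths is NP-hard~\cite{CHMZ}, whereas Bentert et al.~\cite{BHNN} compute optimal walks in $O(M\log M)$ time. The closest work is that of Brunelli and Viennot~\cite{BV}, whose model we adopt. Their main theorem gives linear time for any isotone cost structure, from a suitably sorted input, if there is no zero-cycle. With zero-cycles, they assume in addition a non-negativity property called absorption and obtain $O(M\log n)$ time. This is their bound even for counting edges. They point to static shortest paths, which are a special case, as the obstacle to removing the logarithm. We know of no later improvement for the temporal problem.

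The static problem has progressed since then. For directed graphs with $m$ arcs and non-negative real weights, Duan, Mao, Mao, Shu and Yin~\cite{DMMSY} obtained $O(m\log^{2/3}n)$ time. Duan, Mao, Shu and Yin~\cite{DMSY} lowered this to $O(m\sqrt{\log n\log\log n})$ on sparse graphs. The exponent of $\log\log n$ was then reduced to $1/4+o(1)$ by Cai~\cite{Cai} and to $1/4$ by Grishin and Zabokritskiy (see~\cite{GZ}). Bottleneck paths take $O(m\sqrt{\log n})$ expected time~\cite{DLWX}. These results are stated for one specific way of combining costs. In the cost structures of~\cite{BV}, combination need not be associative or strictly monotone. At that level of generality, the best method we know of is Dijkstra's algorithm~\cite{Knuth,SG}.

\smallskip
\textbf{Contribution.}
We first reduce the temporal problem, in linear time, to static problems on the strongly connected components formed by zero-cycles (Theorem~\ref{th:red}). The reduction never sorts times globally, a step that already costs $O(M\log n)$ in~\cite{BV}. It has three consequences, summarized in Table~\ref{tab}.

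\begin{itemize}
\item For every cost structure with isotonicity and absorption, the problem can be solved in $O(M+M_0\,\rho(n))$ time (Theorem~\ref{th:main}), where $M_0$ is the number of edges on zero-cycles and
\[
\rho(n)=\sqrt{\log n}\,(\log\log n\cdot\log\log\log n)^{1/4}.
\]
The case $M_0=0$ is the main theorem of~\cite{BV}, and for every $M_0$ the bound is $o(M\log n)$.
\item For the classical criteria other than arbitrary edge prices, the problem can be solved in linear time in \emph{all} temporal graphs (Theorem~\ref{th:lin}).
\item The factor $\sqrt{\log n}$ cannot be removed by a better \emph{exploring} static solver, that is, one that sees the arcs leaving a vertex only after reaching it at finite cost (Theorem~\ref{th:lb}). Our solver is of this kind.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{7.2cm}lll@{}}
\toprule
Criterion & Time & Zero-cycles & Reference\\
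\midrule
Any, with isotonicity & $O(M)$ & forbidden & \cite{BV}\\
Any, with isotonicity and absorption & $O(M\log n)$ & allowed & \cite{BV}\\
\midrule
Any, with isotonicity and absorption & $O(M+M_0\,\rho(n))$ & allowed & Theorem~\ref{th:main}\\
Arrival, departure, duration, travel time, number of edges, waiting time, shortest-fastest & $O(M)$ & allowed & Theorem~\ref{th:lin}\\
Non-negative combinations of the first six (using integer division) & $O(M)$ & allowed & Theorem~\ref{th:lin}\\
Abstract costs, with an exploring static solver & $\Omega(M\sqrt{\log n})$ & allowed & Theorem~\ref{th:lb}\\
\bottomrule
\end{tabular}
\caption{Single-source optimal walks under waiting-time constraints, from a doubly-sorted or space-time representation.}\label{tab}
\end{table}

Our static solver owes much to the work cited above. The bounded recursive calls and the lists of blocks come from~\cite{DMMSY,DMSY}. Grouping sources along trees found by local searches, and charging tree arcs when a group splits, come from~\cite{DLWX,DMSY}. Using the solver for its own local searches, and bounding an interrupted search by a complete one, are ideas of Cai~\cite{Cai}. What we add is a version that needs only isotonicity and absorption. It uses a tie-breaking rule that preserves isotonicity, and a device we call alarms, which reduces correctness to one invariant. For real weights it does not improve the best static bound.

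The statement one would most like is linear time for every cost structure with isotonicity and absorption. We neither prove nor refute it. It would give a linear-time algorithm for directed shortest paths with real weights, and our lower bound excludes only one family of approaches.

Section~\ref{sec:def} gives the definitions and Section~\ref{sec:red} the reduction. Section~\ref{sec:gen} treats general cost structures, Section~\ref{sec:lin} the classical criteria, and Section~\ref{sec:lb} the lower bound.

\section{Preliminary definitions}\label{sec:def}

A \emph{temporal graph} $G=(V,E,\alpha,\beta)$ has $n$ nodes, a set $E$ of $M$ edges, and waiting bounds $\alpha_v,\beta_v\in[0,\infty]$ at each node. An edge $e=(u,v,\tau,\lambda)$ has tail $u$, head $v$, departure time $dep(e)=\tau$, travel time $\lambda\ge0$ and arrival time $arr(e)=\tau+\lambda$. A \emph{walk} is a non-empty sequence of edges in which each edge $f$ after the first leaves the head $v$ of its predecessor $e$ and satisfies
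\[
arr(e)+\alpha_v\le dep(f)\le arr(e)+\beta_v.
\]
A \emph{zero-cycle} is a closed walk whose edges have travel time zero and a common departure time, and whose nodes all have $\alpha_v=0$. We assume $n=O(M)$.

The input is a \emph{doubly-sorted representation}. It lists, for each node, the incoming edges by arrival time and the outgoing edges by departure time. These lists can be read off a space-time representation in linear time.

A \emph{cost structure} $(C,\gamma,\oplus,\preceq)$ consists of a set $C$ of costs, a cost $\gamma(e)\in C$ for each edge, a binary operation $\oplus$ and a total preorder $\preceq$. We identify equivalent costs when comparing them. The walk $\langle e_1,\dots,e_j\rangle$ has cost $(\cdots(\gamma(e_1)\oplus\gamma(e_2))\cdots)\oplus\gamma(e_j)$. We consider two properties.
\begin{description}
\item[Isotonicity:] $c_1\preceq c_2$ implies $c_1\oplus c\preceq c_2\oplus c$.
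\item[Absorption:] $c\preceq c\oplus\gamma(e)$ for every cost $c$ and every edge $e$ on a zero-cycle.
\end{description}
Absorption is required here of no more edges than in~\cite{BV}, and it is void without zero-cycles.

\problembox{Temporal problem}{Given $G$, a cost structure and a source $s$, find for each edge $e$ the minimum cost $c^*(e)$ of a walk from $s$ whose last edge is $e$, if there is such a walk.}

This is the single-source all-reachable-edge minimum-cost problem of~\cite{BV}. Its static counterpart is the following.

\problembox{Static problem}{Given a digraph with arc costs $\gamma(e)$ and initial costs $a(u)$ on some vertices, a walk from such a vertex $u$ along $j\ge0$ arcs has cost $(\cdots(a(u)\oplus\gamma(e_1))\cdots)\oplus\gamma(e_j)$. Find for each vertex $v$ the minimum cost $d(v)$ of a walk ending at $v$.}

For a static instance, absorption refers to all its arcs. Indices are stored in words of a RAM. Adding or comparing times, and applying $\oplus$ or $\preceq$, take constant time. Logarithms are binary, and are taken to be at least $1$ inside asymptotic bounds.

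\section{Isolating the zero-cycles}\label{sec:red}

An \emph{event} is a pair $(v,t)$ such that some edge leaves $v$ at time $t$. Let $o(e)$ be the event at which $e$ departs. The \emph{window} of an edge $e$ with head $v$ is the set of events $(v,t)$ with $arr(e)+\alpha_v\le t\le arr(e)+\beta_v$. If it is not empty, let $\mathit{first}(e)$ and $\mathit{last}(e)$ be its earliest and latest events. Both are non-decreasing in $arr(e)$, so all windows are found in linear time by merging the two lists of each node.

The \emph{event graph} $H$ has an arc from each event to the next event of the same node. It also has an arc from $o(e)$ to $\mathit{first}(e)$ for each edge $e$ with a non-empty window. Time never decreases along an arc, and it increases along arcs of the first kind. Hence a strongly connected component of $H$ has a single time, at most one event per node, and only arcs of the second kind. We call the corresponding edges \emph{inner}. An inner edge has travel time zero and its head has $\alpha_v=0$, so the inner edges are exactly the edges on zero-cycles.

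\begin{theorem}\label{th:red}
Under isotonicity, the temporal problem reduces in $O(M)$ time and space to one static problem on each strongly connected component of $H$, whenever the minima in these static problems exist. The components have $M_0$ arcs in total, and each has at most $n$ vertices and $n^2$ arcs.
\end{theorem}

\begin{proof}
For an event $x$, let $b(x)$ be the minimum cost of a walk from $s$ whose last edge has $x$ in its window. By isotonicity, $c^*(e)$ is the least of $b(o(e))\oplus\gamma(e)$ and, if $e$ leaves $s$, of $\gamma(e)$. Undefined terms are ignored. We compute the components~\cite{Tarjan} and process them in topological order. For each component $X$ we compute $b$ on $X$, and then $c^*(e)$ for all $e$ with $o(e)\in X$.

\smallskip\emph{Correctness.}
If $x\in X$ is in the window of $e$, then $H$ has a path from $o(e)$ to $x$ through $\mathit{first}(e)$. So either $o(e)$ lies in an earlier component, or $e$ is inner and $x=\mathit{first}(e)$. Let $a(x)$ be the least of
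\begin{itemize}
\item the costs $c^*(e)$ of the non-inner edges $e$ with $x$ in their window, and
\item the costs $\gamma(e)$ of the inner edges $e$ that leave $s$ and have $\mathit{first}(e)=x$.
\end{itemize}
Let $d$ solve the static problem on $X$ with these initial costs. Every static walk to $x$ has the cost of a temporal walk counted in $b(x)$.

Conversely, take a temporal walk counted in $b(x)$, and consider its longest suffix of edges that depart from $X$. All these edges are inner. If the suffix is preceded by another edge, then it starts at an event $y$ in the window of that edge (with $y=x$ if the suffix is empty), and the preceding part costs at least $a(y)$. Otherwise, the first edge $e$ of the walk is inner and costs at least $a(\mathit{first}(e))$. In both cases, isotonicity shows that the walk costs at least $d(x)$. Thus $b(x)=d(x)$.

\smallskip\emph{Complexity analysis.}
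It remains to compute $a(x)$. We use a sliding-window minimum, in the spirit of the interval lists of~\cite{BV}. Each node keeps a double-ended queue of incoming edges. To \emph{push} an edge $e$ for which $c^*(e)$ is defined, remove edges from the back while their cost is at least $c^*(e)$, and append $e$.

The events of a node are processed in chronological order. At event $x$, remove from the front the edges whose window ends before $x$. Then push the non-inner edges with $\mathit{first}(e)=x$ by order of arrival. After solving the component of $x$, push the inner edges with $\mathit{first}(e)=x$.

An inner edge arrives at the time of $x$, which is the latest possible arrival time when $\mathit{first}(e)=x$. So edges are pushed by non-decreasing arrival time, and hence by non-decreasing $\mathit{last}(e)$. An edge removed from the back is therefore replaced by one that costs no more and expires no earlier. Consequently, once the non-inner edges are pushed, the front of the queue gives the first minimum in the definition of $a(x)$. Each edge is pushed and removed at most once.
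\end{proof}

As noted in~\cite{BV}, the static problem is also a special case of the temporal one. Add a source $s$ and edges $(s,v,0,1)$ of cost $a(v)$, and turn each arc $(u,v)$ into an edge $(u,v,1,0)$, with unrestricted waiting. So linear time for all temporal graphs is equivalent to linear time for the static problem.

\section{Minimum-cost walks for general cost structures}\label{sec:gen}

\begin{theorem}\label{th:main}
Given a doubly-sorted representation of any temporal graph, and a cost structure with isotonicity and absorption, the temporal problem can be solved deterministically in $O(M+M_0\,\rho(n))$ time and $O(M)$ space.
\end{theorem}

By Theorem~\ref{th:red}, we only need a static solver. In the rest of this section, $n$ is the number of vertices of a static instance.

\subsection{Labels and exploring solvers}

A \emph{labelled instance} consists of a digraph of out-degree at most two with a root $r$, a totally ordered set of \emph{labels} with greatest element $\infty$, and a finite label $x_0$. Each arc $e$ has a non-decreasing map $F_e$ on labels, with $F_e(\infty)=\infty$ and $F_e(x)>x$ for finite $x$. The label of a walk from $r$ is obtained by applying the maps of its arcs to $x_0$. We require that walks with the same finite label have the same last arc, so that such a label designates a vertex.

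Removing a cycle from a walk does not increase its label. So each vertex $v$ has a least label $d(v)$, which is $\infty$ if $v$ is unreachable. If $v\ne r$ and $d(v)$ is finite, the last arc $e=(u,v)$ of an optimal walk satisfies
\begin{equation}\label{eq:parent}
d(u)<d(v)=F_e(d(u)).
\end{equation}

\begin{lemma}\label{lem:labels}
A static instance with isotonicity and absorption reduces in linear time to a labelled instance of linear size. Each of its reachable vertices ends a walk all of whose prefixes have minimum cost.
\end{lemma}

\begin{proof}
Write $f_e(c)=c\oplus\gamma(e)$. Add a cost $-\infty$, fixed by every $f_e$, and a root with that cost. Join the root to each vertex $v$ that has an initial cost, using the map $c\mapsto\max(c,a(v))$. Reduce out-degrees to two with chains of new vertices joined by identity maps. All maps are non-decreasing and satisfy $c\preceq f_e(c)$.

Finite labels are triples $(c,j,e)$ of a cost, a counter and an arc, ordered lexicographically. The label $x_0$ has cost $-\infty$, counter $0$ and a dummy arc. Set
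\[
F_e(c,j,e')=\begin{cases}(f_e(c),\,j+1,\,e)&\text{if $f_e(c)$ is equivalent to $c$,}\\ (f_e(c),\,0,\,e)&\text{otherwise.}\end{cases}
\]
Clearly $F_e(x)>x$. Monotonicity is immediate unless $c_1\prec c_2$ and $f_e(c_1)$ is equivalent to $f_e(c_2)$. In that case $c_1\prec c_2\preceq f_e(c_1)$, so the first image has counter $0$, and monotonicity holds again.

The first coordinate of $d(v)$ is the minimum cost at $v$. Following~\eqref{eq:parent} backwards gives the required walk.
\end{proof}

In particular, a search along tight arcs recovers parent pointers in linear time, so optimal walks can be reported along with their costs.

A solver is \emph{exploring} if it accesses the instance only by comparing labels and by evaluating $F_e$ at a label it has obtained for the tail of $e$. It learns the head of $e$ only when the result is finite. It has \emph{rate $g$ for size $N$} if, given $N$, it solves every instance with $n\le N$ vertices in $O(gn)$ time and $O(n)$ space. Arrays indexed by vertices are allocated once, and the entries used are reset after each run. Dijkstra's algorithm with a binary heap is exploring and has rate $\log N$ for size $N$.

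\begin{proposition}\label{prop:boot}
Let $L=\lceil\log N\rceil\ge6$ and $1\le g\le L$. If some exploring solver has rate $g$ for size $L$, then some exploring solver has rate $\sqrt{gL}$ for size $N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Starting from Dijkstra's algorithm, one application of Proposition~\ref{prop:boot} gives rate $\sqrt{\log N\log\log N}$ for size $N$. A second one gives rate $\rho(N)$. Sizes below a constant are left to Dijkstra's algorithm. A component with $m\ge1$ arcs yields a labelled instance with $O(m)$ vertices. Since $m$ is at most the square of the number of nodes, Theorem~\ref{th:red} gives the bound.
\end{proof}

We now prove Proposition~\ref{prop:boot}. Set
\[
t=\lceil2\sqrt{gL}\,\rceil,\qquad k=\lfloor t/g\rfloor,\qquad R=2^t,\qquad h=\lceil L/t\rceil.
\]
Then $2\le k\le L$, $kg\le t$, $t/k=O(g)$ and $hg=O(t)$. Our goal is $O(nt)$ time.

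\subsection{Keys, alarms and local tests}

Each vertex has a tentative label $D[v]$, initially $\infty$. It is \emph{resolved} when $D[v]=d(v)$. Pending work is stored in \emph{items} of two kinds, which are compared by their labels.
\begin{itemize}
\item A \emph{key} is the label $x$ of a walk, located at its last vertex $v$. It is \emph{stale} if $x\ge D[v]$.
\item An \emph{alarm} is a label together with a list of vertices.
\end{itemize}
Initially the only item is the key $x_0$. To \emph{settle} a vertex $u$, remove it from any list and, for each arc $e=(u,z)$ with $F_e(D[u])<D[z]$, issue the key $F_e(D[u])$ at $z$. Items are changed by the following two operations only.

\problembox{Step}{Consider the least item. If it is a key $x$ at $v$, delete it and, unless it is stale, set $D[v]:=x$ and settle $v$. If it is an alarm, settle one vertex of its list, or delete the alarm if the list is empty.}

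The second operation receives a bound $B$ and a set $S$ of items below $B$. It disposes of the keys that have little effect below $B$, and it groups the others.

To \emph{test} a non-stale key $x$ at $v$, we run the given solver of rate $g$ on the instance with root $v$, root label $x$, and maps
\[
F'_e(y)=\begin{cases}F_e(y)&\text{if }F_e(y)<\min(B,D[z]),\\ \infty&\text{otherwise,}\end{cases}\qquad\text{for }e=(u,z).
\]
These maps are non-decreasing, and $D$ does not change during the test. The root is \emph{touched} from the start. Another vertex is touched when an evaluation first returns a finite label for it, and the arc evaluated is its \emph{discovery arc}. We interrupt the test as soon as it has touched $k$ vertices, or has touched a vertex marked below. A test that ends without interruption is \emph{closed}.

\problembox{$\Filter(S,B)$}{Start with no marked vertex and an empty forest.
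\begin{enumerate}
\item Among the keys of $S$ at the same vertex, delete all but the least.
\item Take the remaining keys in turn. Delete a stale key, keep a key at a marked vertex, and test any other key.
\begin{itemize}
\item If the test is closed, write the labels it computed into $D$ at the touched vertices, and delete the key.
\item Otherwise keep the key, mark the touched vertices, and add their discovery arcs to the forest.
\end{itemize}
\item If some test was closed, create one alarm. Its label is the largest label written in Line~2. Move all vertices written in Line~2 to its list.
\item Cut an Euler tour of each tree of the forest into as few \emph{pieces} of at most $k$ steps as possible. Assign each kept key to one piece through its vertex. The keys of a piece form a \emph{group}.
\end{enumerate}}

Each tree has at least $k$ vertices. So with $p$ marked vertices there are at most $4p/k$ groups, each of at most $k+1$ keys. Closed tests avoid marked vertices, so no key is stale when it joins a group. Every touched vertex $z$ is unresolved at the start of its test and has $d(z)<B$. Finally, $\Filter$ never increases the number of items.

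\begin{lemma}\label{lem:test}
A test that touches $j$ vertices takes $O(gj)$ time.
\end{lemma}

\begin{proof}
Restrict the instance of the test to its touched vertices, omitting the one that caused the interruption, if any. Replace each arc leaving this set by a loop with the constant map $\infty$. Before the interrupting evaluation, every evaluation of such an arc returned $\infty$ and revealed no head. So the solver, being exploring, behaves identically on the restricted instance up to that point. That instance has at most $j\le L$ vertices.
\end{proof}

\begin{lemma}\label{lem:inv}
After any sequence of steps and calls to $\Filter$, every settled vertex is resolved, and for each unresolved vertex $v$ some item is at most $d(v)$. Moreover, the items present have distinct labels.
\end{lemma}

\begin{proof}
Every finite $D[v]$ is the label of a walk to $v$. We maintain the following invariant, together with the fact that settled vertices are resolved.
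\begin{quote}
$(I)$ An unsettled vertex $u$ with finite $D[u]$ lies in exactly one list, whose alarm is at least $D[u]$. For each arc $e=(u,z)$ with $y=F_e(D[u])<D[z]$, either $u$ is settled and $z$ has a key at most $y$, or $u$ is unsettled and its alarm is below $y$.
\end{quote}

The claim on unresolved vertices follows from $(I)$ by induction on $d(v)$. If the root is unresolved, the key $x_0$ is still present. Otherwise take $u$ as in~\eqref{eq:parent}. If $u$ is unresolved, apply the induction hypothesis. If $u$ is resolved, apply $(I)$ to the arc $(u,v)$.

A step settles only resolved vertices. If the least item is a non-stale key $x$ at $v$, then $v$ is unresolved before the step, so $x\le d(v)$ and hence $x=d(v)$. If the least item is an alarm $\mu$ and $u$ is in its list, then $D[u]\le\mu$. Were $u$ unresolved, we would have $\mu\le d(u)<D[u]$, a contradiction.

Settling $u$ issues the keys required by $(I)$. A key $x$ at $z$ is deleted only if $D[z]\le x$ afterwards, or if a smaller key remains at $z$. Decreasing $D[z]$ cannot violate $(I)$ on an arc entering $z$.

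It remains to consider an arc $e=(u,z)$ whose tail is written by a closed test. The test solved its instance exactly, so $F_e(D[u])\ge\min(B,D[z])$ after the writing. Thus $F_e(D[u])<D[z]$ implies $F_e(D[u])\ge B$. The new alarm is at least $D[u]$ and below $B$, so $(I)$ is preserved.

For distinctness, note that each arc issues at most one key, so keys are distinct. The label of an alarm was written into $D$, and entries of $D$ strictly decrease. It therefore differs from all other alarms and from all keys issued later. A key issued earlier on an arc $(u,z)$ has a settled tail $u$, which no test touches. A test can thus write that label only as its root label, and the key is then deleted.
\end{proof}

\subsection{The recursive procedure}

Let $\sigma_i=2(k+1)R^{i+1}$ and $Q_i=t\sigma_i$. A call $\Run(i,S,B)$ has level $i\ge0$ and receives the set $S$ of all items below $B$, where $1\le|S|\le\sigma_i$. It is \emph{full} if no item below $B$ remains when it returns. Otherwise it is \emph{partial}: it has settled at least $Q_i$ vertices, and it hands the remaining items back. The solver calls $\Run(h,\{x_0\},\infty)$.

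A call of level $0$ keeps its items in a binary heap. It performs steps until the heap is empty or it has settled $Q_0$ vertices. It returns the remaining items in sorted order, each forming a block in the sense below.

A call of level $i\ge1$ stores \emph{packets}. A packet is a single item or a group, and its priority is its least item. Packets are kept in \emph{blocks}, which are unsorted lists of fewer than $2R^i$ packets. The blocks partition the range of priorities into consecutive intervals. Each block stores the strict upper bound of its interval, which is $B$ for the last one, and a balanced search tree holds these bounds. To insert a packet, we append it to the appropriate block. A block that reaches $2R^i$ packets is split at its median in linear time~\cite{BFPRT}.

\problembox{$\Run(i,S,B)$ for $i\ge1$}{\begin{enumerate}
\item If $|S|\le R^i$, make one block of the items of $S$. Otherwise call $\Filter(S,B)$, and insert the groups and alarms of the resulting set, starting from one empty block.
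\item While a packet remains and fewer than $Q_i$ vertices have been settled during this call:
\begin{enumerate}
\item Remove the first block, let $B'$ be its bound, and let $S'$ be the set of its items below $B'$. We say that its groups are \emph{opened}. Reinsert what is left of each of them.
\item Call $\Run(i-1,S',B')$.
\item Concatenate consecutive returned blocks into blocks of between $R^i/2$ and $R^i$ packets, the last one possibly smaller. Put them at the front.
\end{enumerate}
\item If packets remain, leave the least key of each group in place, insert its other keys individually, and return the blocks.
\end{enumerate}}

A newly issued key is inserted into the deepest active call whose bound exceeds it. We find that call by walking up the stack.

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
\emph{Correctness.}
The deepest active call always holds exactly the items below its bound. So steps are indeed applied to the least item. In Line~2(a) we have $|S'|\le2(k+1)R^i=\sigma_{i-1}$. Line~2(c) is possible because $2R^{i-1}\le R^i/2$.

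At most $2n+1$ keys are created, and creating an alarm deletes a key. There are thus $O(n)$ items in total. Each step, and each child call, deletes an item or settles a vertex, so the algorithm terminates. The top call is full because $Q_h>N$. No item is left, and Lemma~\ref{lem:inv} shows that all vertices are resolved. The solver is exploring and uses linear space.

\smallskip\emph{Complexity analysis.}
By induction, a call of level $i$ settles at most $2Q_i$ vertices. A partial call therefore returns $O(Q_i)$ items. Each opening removes a key from a group, so a call makes at most $\sigma_i$ openings and $O(Q_i)$ insertions. It has at most $2Q_i/Q_{i-1}$ partial children, each of which adds $O(Q_{i-1}/R^i)$ blocks. Hence it creates $O(Q_i/R^i)=O(ktR)$ blocks, and each search tree operation costs $O(t)$. So does each heap operation at level $0$.

A split is paid for by $R^i$ insertions. The removal of a block from the tree is charged to its creation. For the initial block, it costs $O(1)$ if that block is alone, and is otherwise charged to a split. An insertion or an opening thus has amortized cost $O(t)$. Handing an item to a child costs $O(1)$, which we charge to the child. We divide the work into four parts.

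\smallskip\emph{(a) Work paid for once.}
A closed test costs $O(kg)=O(t)$ and deletes a key. Routing and inserting a new key costs $O(h+t)$. A call of level $0$ spends $O(t)$ per item deleted or vertex settled, since a partial one handles $O(Q_0)$ items. The total is $O(nt)$.

\smallskip\emph{(b) Partial calls.}
A partial call of level $i\ge1$ spends $O(t\sigma_i)=O(Q_i)$ on $\Filter$, on its initial insertions, on its openings and on Line~3. For a partial call of any level $i$, its parent spends $O(Q_i)$ on the openings that formed its input and on Line~2(c). Each level has at most $n/Q_i$ partial calls, so the total is $O(nh)$.

\smallskip\emph{(c) Line 1 of full calls.}
A full call deletes all its input items. So the inputs of the full calls of one level have total size $O(n)$.

Let $U_X$ be the set of vertices that become resolved during a call $X$. These sets are disjoint within a level. If $X$ is full, then Lemma~\ref{lem:inv} shows that all vertices marked by its $\Filter$ belong to $U_X$. An interrupted test that touches $j$ vertices marks at least $j/2$ new ones. By Lemma~\ref{lem:test}, these tests cost $O(g|U_X|)$. Inserting the groups costs $O(t|U_X|/k)=O(g|U_X|)$. Over all levels this is $O(ngh)$.

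At level $i\ge1$, $\Filter$ is used by $O(n/R^i)$ full calls and at most $n/Q_i$ partial calls. So only $O(n/R)$ alarms are created. Each is inserted in Line~1 of at most one full call per level, for a total of $O(nht/R)=O(nh)$.

\smallskip\emph{(d) Openings in a full call $X$ that are followed by a full child $Y$.}
Let $x$ be the least key of the group when it is opened, and let $v$ be its vertex. If $x$ is stale, we charge the opening to $x$, which is deleted during $Y$. Otherwise $v$ is unresolved when $Y$ starts, and $d(v)\le x$ is below the bound of $Y$. Hence $v\in U_Y$.

Say that an arc is \emph{cut in $X$} if both its ends are in $U_X$, but no child $Y$ of $X$ has both ends in $U_Y$. The calls $X$ with both ends in $U_X$ form a chain, so an arc is cut in at most one call.

Suppose that a group has $j$ openings of the non-stale kind. Its piece is connected, lies in $U_X$, and meets $j$ different sets $U_Y$. It therefore contains at least $j-1$ arcs that are cut in $X$. We charge one opening to the creation of the group, and the others to these arcs. Each arc lies in at most two pieces of $X$. The charges to keys and arcs add up to $O(nt)$.

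\smallskip
The running time is $O(n(t+gh))=O(n\sqrt{gL})$.
\end{proof}

\section{Solving the classical problems in linear time}\label{sec:lin}

The criteria considered in~\cite{BHNN,BV} are (1) arrival time, (2) the negative of departure time, (3) duration, (4) total travel time, (5) the sum of given edge prices $p(e)$, (6) number of edges and (7) total waiting time. Let $lin$ be their linear combination with coefficients $\delta_1,\dots,\delta_7$. As in~\cite{BV}, a walk $W$ satisfies
\[
lin(W)=(\delta_1+\delta_3+\delta_7)\,arr(W)-(\delta_2+\delta_3+\delta_7)\,dep(W)+\sum_{e\in W}w(e),
\]
where $w(e)=(\delta_4-\delta_7)\lambda+\delta_5\,p(e)+\delta_6$ for an edge of travel time $\lambda$. A \emph{shortest-fastest} walk has the fewest edges among the walks of minimum duration.

\begin{theorem}\label{th:lin}
Given a doubly-sorted representation of any temporal graph, single-source optimal walks can be computed in linear time and space for each of the criteria (1)--(4), (6), (7), and for shortest-fastest walks.

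Suppose moreover that $w(e)\in\{0\}\cup[\omega,K\omega]$ for all edges on zero-cycles, for some $\omega>0$ and a constant integer $K$, and that $\lfloor x/\omega\rfloor$ can be computed in constant time. Then the same holds for $lin$. The condition on $w$ is met whenever $\delta_5=0$ and $\delta_6\ge0$.
\end{theorem}

The reason is that, in a strongly connected component, initial costs far above the least one are irrelevant. This allows us to use buckets, as in the algorithms of Dial~\cite{Dial} and Dinitz~\cite{Dinitz}.

Consider a static instance with least initial cost $c_0$. Call an arc $e$ \emph{neutral} if $c\oplus\gamma(e)$ is equivalent to $c$ for all $c$. A \emph{$K$-grading} is a non-decreasing map $\ell$ from the costs $c\succeq c_0$ to $\mathbb N\cup\{\infty\}$, computable in constant time, with $\ell(c_0)=0$. Every non-neutral arc must satisfy $\ell(c)<\ell(c\oplus\gamma(e))\le\ell(c)+K$ whenever $\ell(c)$ is finite.

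\begin{lemma}\label{lem:graded}
A strongly connected static instance with $n$ vertices and $m$ arcs that has isotonicity, absorption and a $K$-grading can be solved in $O(m+Kn)$ time.
\end{lemma}

\begin{proof}
Every vertex is at most $n-1$ arcs away from a vertex of initial cost $c_0$, so $\ell(d(v))<Kn$. Keep tentative costs $D[v]$, starting from the initial costs. Whenever $D[v]$ is set and $\ell(D[v])<Kn$, add $v$ to bucket $\ell(D[v])$.

We run phases $i=0,\dots,Kn-1$. Before phase $i$, the finished vertices are exactly those with $\ell(d(v))<i$. Their costs are correct, and the arcs leaving them have been relaxed. Let $A$ be the set of unfinished vertices in bucket $i$. Let $U$ be the set of vertices reachable from $A$ by neutral arcs through unfinished vertices. Every $v\in U$ has $\ell(d(v))=i$.

Conversely, suppose $\ell(d(v))=i$. Take a walk to $v$ whose prefixes are optimal (Lemma~\ref{lem:labels}), and let $u$ be its first vertex with $\ell(d(u))=i$. Then $u\in A$ and $D[u]=d(u)$, and all arcs after $u$ are neutral. So $v\in U$, and $d(v)$ is the least $D[u]$ over the vertices $u\in A$ that reach $v$ by neutral arcs within $U$.

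We obtain these minima by contracting the strongly connected components of the neutral arcs within $U$ and scanning them in topological order. We then finish the vertices of $U$ and relax the arcs leaving them. A phase takes time linear in the size of its bucket, in $|U|$ and in the number of these arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lin}]
For $lin$, take costs in $\mathbb R^2$ ordered by their first coordinate, with
\[
\gamma(e)=\bigl(w(e)-(\delta_2+\delta_3+\delta_7)\,dep(e),\ w(e)\bigr),\qquad (x,y)\oplus(x',y')=(x+y',y).
\]
This structure is isotone. The first coordinate of the cost of $W$ differs from $lin(W)$ by a term that depends only on the last edge. So the optimum at each node is found by scanning the values $c^*(e)$ of its incoming edges.

In a component whose least initial cost has first coordinate $x_*$, the map $\ell(x,y)=\lfloor(x-x_*)/\omega\rfloor$ is a $K$-grading. For criteria (1)--(4) and (7) all inner edges are neutral, and we take $\ell=0$ instead. For criterion (6), $x$ is an integer and $\omega=1$. Neither case needs division.

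For shortest-fastest walks, a cost is a pair $(\tau,j)$ of a departure time and a number of edges. Later departures are preferred, and then fewer edges~\cite{BV}. If the least initial cost is $(\tau_0,j_0)$, set $\ell(\tau,j)=j-j_0$ when $\tau=\tau_0$, and $\ell(\tau,j)=\infty$ otherwise. This is a $1$-grading.

In all cases, Lemma~\ref{lem:graded} and Theorem~\ref{th:red} give linear time.
\end{proof}

For other prices, each component is an ordinary shortest path instance, once a root is joined to each vertex by an arc of weight $x-x_*$, where $x$ is the first coordinate of its initial cost. Theorem~\ref{th:red} therefore transfers any static bound. We use three:
\begin{itemize}
\item $O(m+n\log\log n)$ time for non-negative integer weights on a word RAM~\cite{Thorup};
\item $O(m+n\log\log\log n)$ expected time for undirected graphs with non-negative real weights~\cite{GH};
\item $m^{1+o(1)}$ time with high probability for real weights without negative cycles~\cite{HLLZ}.
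\end{itemize}

\begin{corollary}
Single-source optimal walks for $lin$ can be computed
\begin{enumerate}
\item in $O(M+M_0\log\log n)$ time, if all values are word-size integers and $w\ge0$ on zero-cycles;
\item in $O(M+M_0\log\log\log n)$ expected time, if the edges on zero-cycles come in opposite pairs with equal weights $w\ge0$;
\item in $O(M)+M_0^{1+o(1)}$ expected time, if no zero-cycle has negative total weight $w$.
\end{enumerate}
\end{corollary}

In the second case the edges at the root may be taken undirected, since returning to the root never helps. In the third case we interleave the randomized algorithm with Bellman--Ford to bound the expectation.

\section{Lower bound for exploring algorithms}\label{sec:lb}

We now consider static instances that have a single source $s$ and a greatest cost $\infty$, which stands for a forbidden walk. An \emph{exploring algorithm} holds a set of walks from $s$, initially just the empty walk. It sees the arcs leaving the end of any walk of finite cost that it holds. One \emph{operation} either extends such a walk by an arc, and tells whether the new cost is finite, or compares the costs of two walks. All other computation is free. The algorithm must eventually hold a minimum-cost walk to each vertex that can be reached at finite cost.

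The algorithms of Dijkstra and of Bellman and Ford are exploring. So is the solver of Section~\ref{sec:gen}, when it maps infinite costs to the label $\infty$ and builds the chains of Lemma~\ref{lem:labels} on demand.

\begin{theorem}\label{th:lb}
For infinitely many $n$, there is a distribution on strongly connected static instances with $n$ vertices and $O(n)$ arcs, satisfying isotonicity and absorption, on which every exploring algorithm makes $\Omega(n\sqrt{\log n})$ operations in expectation. This includes randomized algorithms that are always correct.
\end{theorem}

In the instances, a path of length $k\approx\sqrt{\log n}$ is entered up to $k$ times, at decreasing costs. Each time, the algorithm must either traverse it or learn about $k$ bits on the rank of the cost. The dilemma resembles the trade-off between deletions and minimum queries in~\cite{BCR}.

\begin{proof}
\emph{The instances.}
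Let $k$ be large and $q=2^k$. Define $N_k=q$ and $N_i=q(N_{i+1}+1)$ for $i<k$, so that $N=N_0\le2q^{k+1}$. Take $N$ disjoint directed paths of $k$ arcs each. The last arc of a path is its \emph{gate}.

Consider the complete ordered $q$-ary tree of depth $k$. Number the moments $in(\nu)<out(\nu)$ at which a depth-first traversal enters and leaves each tree node $\nu$, starting from $0$. Each $\nu$ of depth $i$ receives a set $S_\nu$ of $N_i$ paths, and the root receives all of them. For $i<k$, partition $S_\nu$ uniformly at random into $q$ equal parts, one for each child $\nu'$. Choose a uniformly random \emph{needle} in each part. The rest of the part is $S_{\nu'}$. We view these choices as made on the index set $\{1,\dots,N_i\}$, so that they are independent for different tree nodes.

The \emph{hub} of the root is a new vertex $s$, of initial cost $0$. The hub of any other $\nu'$ is the last vertex of its needle. The arcs act on costs in $[0,\infty]$ as follows.
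\begin{itemize}
\item The hub of each internal node $\nu$ has an arc to the start of each path of $S_\nu$, listed by path number. If the path is in the part of $\nu'$, the arc maps $c$ to $\max(c,in(\nu'))$ for the needle, and to $\max(c,out(\nu'))$ for the other paths.
\item The gate of the needle of $\nu'$ maps $c$ to $c$ if $c\le in(\nu')$, and to $\infty$ otherwise. All other gates map every cost to $\infty$. The remaining arcs of the paths are identities.
\item The last vertex of each path has an arc to $s$ that maps every cost to $\infty$.
\end{itemize}
Each map $f_e$ is non-decreasing and satisfies $f_e(c)\ge c$. To obtain a cost structure, take pairs $(c,f)$ ordered by $c$, with $(c,f)\oplus(c',f')=(f'(c),f)$ and $\gamma(e)=(0,f_e)$. The graph is strongly connected. It has $n=(k+1)N+1$ vertices and $O(n)$ arcs, and $\log n=\Theta(k^2)$.

The hub of $\nu$ is reached at finite cost only with cost $in(\nu)$, by entering its needle from the hub of the parent of $\nu$. Call a non-empty walk of finite cost a \emph{$\nu$-walk} if it entered its last path from the hub of $\nu$. Its cost lies strictly between $in(\nu)$ and $out(\nu)$. A $\nu$-walk passes its gate exactly when its path is the needle of a child of $\nu$. We then say that the part of this child is \emph{found}. The algorithm must find all parts.

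We attribute to $\nu$ the extensions of $\nu$-walks along their paths. We also attribute to $\nu$ the comparisons of a $\nu$-walk with a $\mu$-walk, where $\mu$ is $\nu$ or a descendant of $\nu$. No operation is attributed twice.

Fix an internal node $\nu$, the coins of the algorithm, and the choices at all other tree nodes. Let $z=|S_\nu|=qb$, where $b>q$ is the size of a part. Let $T$ be the number of comparisons attributed to $\nu$. Let $P$ be the number of paths whose gate is tried by a $\nu$-walk. At least $T+kP$ operations are attributed to $\nu$, and we show that $\Ex[T+kP]=\Omega(kz)$.

\smallskip\emph{Many paths are exposed.}
A path of $S_\nu$ is \emph{exposed} when a $\nu$-walk tries its gate, or when one of its $\nu$-walks is compared with a $\nu$-walk on another path of the same part. Fix the partition and all needles but that of one part. Until this needle is exposed, every answer is the same as if all paths of the part had the cost of a non-needle and were blocked at their gates. So, up to that moment, the paths of the part are exposed in an order that does not depend on the needle, at most two per operation. The needle is uniform. Hence on average at least $(b-3)/2\ge b/4$ paths of the part are exposed in earlier operations.

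Each of these paths had its gate tried, or was found equal in cost to another path. Group the paths into \emph{classes}, generated by the equalities observed between $\nu$-walks. A class lies within one part. Let $Y_j$ be the number of paths of part $j$ that are in non-singleton classes when that part is found, and let $Y=\sum_jY_j$. Then
\begin{equation}\label{eq:exposed}
\Ex[P]+\Ex[Y]\ge z/4.
\end{equation}

\smallskip\emph{Equalities are expensive.}
We encode the partition of $S_\nu$ by simulating the algorithm until all its parts are found. We write two bits for each comparison attributed to $\nu$, and one bit for the first time each gate is tried by a $\nu$-walk. When a part is found, we write its index $j$, its number $c_j$ of classes, and a set containing one representative of each class.

The decoder knows the classes and the gate just passed, so it recovers the part and its needle. With the fixed data, this determines the whole subtree of that child. All remaining answers follow from what the decoder knows. Indeed, a $\mu$-walk has cost outside the interval $(in(\nu),out(\nu))$ unless $\mu$ is $\nu$ or a descendant of $\nu$. Also, a walk that enters a path of $S_\nu$ from the hub of a proper ancestor of $\nu$ is always blocked at its gate. The decoder can thus follow the simulation, and the code is prefix-free.

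We have $c_j\le c'_j:=b-Y_j/2$, where $c'_j\ge b/2$. The function $c\log(ez/c)$ is increasing for $c\le z$, so
\[
\log\binom z{c_j}\le c'_j\log(2eq)\le(b-Y_j/2)(k+3).
\]
The indices, the numbers $c_j$ and rounding take $O(q(k+\log b))=O(z)$ bits. The entropy of the partition is $\log(z!/b!^q)\ge z(k-2)$. It is at most the expected length of the code, so
\[
z(k-2)\le2\,\Ex[T]+\bigl(z-\Ex[Y]/2\bigr)(k+3)+O(z).
\]
This gives $\Ex[T]\ge k\,\Ex[Y]/4-O(z)$. With~\eqref{eq:exposed} we obtain $\Ex[T+kP]\ge kz/16-O(z)$, which is $\Omega(kz)$ for large $k$.

At each of the $k$ depths of internal nodes, the sets $S_\nu$ have total size at least $q^{k+1}\ge N/2$. The expected number of operations is therefore $\Omega(k^2N)=\Omega(n\sqrt{\log n})$.
\end{proof}

By the construction at the end of Section~\ref{sec:red}, each of these instances is a component of a temporal graph with $M=O(n)$. So no exploring solver, used in Theorem~\ref{th:red}, can improve Theorem~\ref{th:main} by more than a factor $(\log\log n)^{1/4+o(1)}$ in the worst case.

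The restriction to exploring algorithms is essential to this proof. The instances become acyclic when the arcs into $s$ are removed, so they are easy for an algorithm that reads the whole graph first. The theorem also says nothing about real weights under addition. It shows that a linear-time algorithm for all cost structures would have to use parts of a component that it has not yet reached.

\end{document}
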